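# Failure of weak semi-equationality in valued fields, one digit at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernikov and Mennen proved that an ac-valued field is not weakly semi-equational if it eliminates field quantifiers and its residue field contains a non-constant totally indiscernible sequence. We give a short, self-contained proof in all characteristics. We change the digits of a finite $t$-adic expansion one at a time. Along the way, each weak semi-equation changes its truth value at most once, while the formula $\nu(x_1-y_1)<\nu(x_2-y_2)$ changes at every step.

## 1. Introduction

We work in a sufficiently saturated model. A parameter-free formula $\varphi(x;y)$ is a *weak semi-equation* if the following holds: whenever $(c_i)_{i\in\mathbb Z}$ is indiscernible, $(c_i)_{i\ne0}$ is indiscernible over $b$, and $\varphi(c_i;b)$ holds for all $i\neq0$, then $\varphi(c_0;b)$ holds. A structure is *weakly semi-equational* if every formula $\psi(x;y)$ is equivalent to a Boolean combination of weak semi-equations. Chernikov and Mennen [CM] introduced this property as a common generalization of equationality and distality.

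An infinite set is *totally indiscernible* over $A$ if, for each $n$, all its $n$-tuples of distinct elements have the same type over $A$. The terms of a non-constant totally indiscernible sequence form such a set.

An *ac-valued field* is a structure $(K,k,\Gamma;\nu,\operatorname{ac})$ in the three-sorted Denef–Pas language. We write $\mathcal O$ for the valuation ring and $\bar x$ for the residue of $x\in\mathcal O$. The angular component map $\operatorname{ac}:K\to k$ is multiplicative, vanishes only at $0$, and agrees with the residue map on $\mathcal O^\times$. Valuations are non-trivial, as is implicit in [CM].

**Theorem 1** ([CM, Theorem 5.1]). *Let $K$ be an ac-valued field that eliminates quantifiers of the field sort and whose residue field contains a non-constant totally indiscernible sequence. Then*
$$\psi(x_1,x_2;y_1,y_2):\qquad \nu(x_1-y_1)<\nu(x_2-y_2)$$
*is not a Boolean combination of weak semi-equations. In particular, $K$ is not weakly semi-equational.*

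In mixed characteristic $(0,p)$, we allow formulas about $k$ to mention the closed term $\operatorname{ac}(p)$. This matches the proof in [CM], which uses that its automorphisms of $k$ fix $\operatorname{ac}(p)$. The appendix shows that the failure of weak semi-equationality does not depend on this convention.

### Previous work

The only earlier proof I know is the original one [CM, §§5.1–5.5]. It adapts an array criterion of Müller and Sklinos [MS]. It builds a two-dimensional array from six linearly independent values taken from an indiscernible sequence in $\Gamma$. It then verifies the criterion by a valuational independence claim and two five-case inductions on formulas, using automorphisms of both $k$ and $\Gamma$.

Much of that work goes into showing that differently placed entries of the array have the same complete type. In effect it constructs a cycle of types, like those studied for equations by Martin-Pizarro and Ziegler [MZ, §2].

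### What is new

There is no need to close a cycle. A long path suffices, and $t$-adic expansions supply one explicitly. The proof has two steps.

1. Proposition 2 constructs the path from one totally indiscernible subset of $\mathcal O$. It uses no quantifier elimination and allows arbitrary additional structure.
2. Lemma 3 shows that arbitrary lifts of the given residues form such a set.

The array, the independent values, the automorphisms of $\Gamma$ and the comparison of types at different scales all disappear. No result of [CM] is assumed. Proposition 2 also applies to fields outside the scope of Theorem 1 (see §4).

The general ingredients are classical. Bounding alternations in a Boolean combination is the idea behind Hausdorff's difference chains; see [J] for these in connection with equations. The preservation of equations along indiscernible sequences is due to Junker and Lascar [JL]. Lemma 3 is the usual Gauss valuation calculation, more elaborate forms of which appear in [CM, Claims 5.7 and 5.9].

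## 2. Changing one digit at a time

**Proposition 2.** *Let $K$ be a valued field, with any additional structure, and let $t\in K$ satisfy $0<\nu(t)<\infty$. Suppose that $U\subseteq\mathcal O$ is an infinite set, totally indiscernible over $t$, whose elements have distinct residues. Then $\psi$ is not a Boolean combination of weak semi-equations.*

*Proof.* Fix $N\geq1$ and distinct elements $u_0,\dots,u_N,w_0,\dots,w_N$ of $U$. Put
$$F(z_0,\dots,z_N)=\Big(\sum_{j\text{ even}}z_jt^j,\ \sum_{j\text{ odd}}z_jt^j\Big)\in K^2,$$
and let
$$b=F(u_0,\dots,u_N),\qquad a_n=F(u_0,\dots,u_{n-1},w_n,\dots,w_N)\quad(0\le n\le N).$$

*The formula $\psi$ alternates.* Each $w_j-u_j$ is a unit. So the coordinate of $a_n-b$ containing the term $(w_n-u_n)t^n$ has valuation $n\nu(t)$, and the other coordinate has larger valuation. Hence
$$\psi(a_n;b)\iff n\text{ is even}.\tag{1}$$

*Weak semi-equations are monotone.* We claim that every weak semi-equation $\varphi$ satisfies
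$$\varphi(a_n;b)\implies\varphi(a_{n+1};b)\qquad(0\le n<N).\tag{2}$$
Choose distinct elements $(e_i)_{i\in\mathbb Z}$ of $U$ with $e_0=u_n$ and $e_1=w_n$, the remaining ones being different from all the $u_j$ and $w_j$. Let
$$c_i=F(u_0,\dots,u_{n-1},e_i,w_{n+1},\dots,w_N),$$
so that $c_1=a_n$ and $c_0=a_{n+1}$.

By total indiscernibility, $(e_i)_{i\in\mathbb Z}$ is indiscernible over $A=\{t\}\cup\{u_j,w_j:j\ne n\}$, and $(e_i)_{i\ne0}$ is indiscernible over $A\cup\{u_n\}$. The map $e_i\mapsto c_i$ is given by a function definable over $A$, and $b$ is definable over $A\cup\{u_n\}$. Therefore $(c_i)_{i\in\mathbb Z}$ is indiscernible and $(c_i)_{i\neq0}$ is indiscernible over $b$. If $\varphi(c_1;b)$ holds, then $\varphi(c_i;b)$ holds for all $i\ne0$, and hence for $i=0$. This proves (2).

By (2), a Boolean combination of $m$ weak semi-equations changes its truth value at most $m$ times along $(a_0;b),\dots,(a_N;b)$. By (1), $\psi$ changes its truth value $N$ times. Since $N$ is arbitrary, $\psi$ is not such a combination. ∎

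## 3. Lifting the digits

**Lemma 3.** *Under the hypotheses of Theorem 1, there are $t$ and $U$ as in Proposition 2.*

*Proof.* Let $E\subseteq k$ be infinite and totally indiscernible. Each element of $E$ has infinitely many conjugates over any finite set of the others, so $E$ is algebraically independent over the prime field $k_0$ of $k$. Let $U\subseteq\mathcal O$ consist of one lift of each element of $E$.

In mixed characteristic $(0,p)$, take $t=p$. In equal characteristic, take any $t$ with $0<\nu(t)<\infty$, multiplied by a unit so that $\operatorname{ac}(t)=1$. In both cases $E$ is totally indiscernible in the field $k$ over $\operatorname{ac}(t)$.

Let $R$ be the subring of $K$ generated by $t$. Then $R$ is $\mathbb Z$, $\mathbb Z[t]$ or $\mathbb F_p[t]$, and the residue map embeds $R/tR$ in $k_0$. Given a nonzero $f\in R[X]$, where $X=(X_1,\dots,X_r)$, factor out the largest power of $t$. This gives $f=t^mg$, where $g\in R[X]$ has nonzero reduction $\bar g\in k_0[X]$.

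For any $r$-tuple $u$ of distinct elements of $U$, algebraic independence gives $\bar g(\bar u)\ne0$. Thus $g(u)$ is a unit, and
$$\nu(f(u))=m\,\nu(t),\qquad \operatorname{ac}(f(u))=\operatorname{ac}(t)^m\,\bar g(\bar u).\tag{3}$$

By elimination of field quantifiers, every formula $\theta(X,t)$ is equivalent to a Boolean combination of formulas
$$\chi\big(\nu(f_1(X)),\dots,\nu(f_s(X))\big)\qquad\text{and}\qquad\rho\big(\operatorname{ac}(f_1(X)),\dots,\operatorname{ac}(f_s(X))\big),$$
where $f_i\in R[X]$, $\chi$ is a formula of the value sort, and $\rho$ is a ring formula of the residue sort. This is the usual normal form: write $f=0$ as $\operatorname{ac}(f)=0$, and separate the quantifiers over $k$ from those over $\Gamma$, which is possible because no symbol links these two sorts.

Evaluate these formulas at $u$. Zero polynomials contribute only constants. By (3), the arguments of $\chi$ do not depend on $u$. Also by (3), the formula involving $\rho$ becomes a fixed ring formula in $\bar u$ and $\operatorname{ac}(t)$. Its truth value does not depend on $u$, since $E$ is totally indiscernible over $\operatorname{ac}(t)$. Hence $U$ is totally indiscernible over $t$. ∎

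**Proof of Theorem 1.** Combine Lemma 3 and Proposition 2. ∎

## 4. Two consequences of the proof

**Reducts.** Indiscernible sequences remain indiscernible in reducts. So (1) and (2), and hence the conclusion, hold in every reduct in which $\psi$ is definable without parameters. The map $F$ need not be definable in the reduct.

Moreover, without quantifier elimination, the proof of Lemma 3 still gives total indiscernibility for formulas with no field quantifiers. This class is closed under substitution of polynomials. It is therefore enough that the formulas *of the reduct* be equivalent to such formulas. This recovers the extension to reducts in [CM, Remark 5.10], including algebraically closed valued fields of every characteristic in their usual language.

**Witt vectors.** Let $k$ be algebraically closed of characteristic $p$ and of infinite transcendence degree. Let $K=W(k)[1/p]$, with its usual valuation and angular component. Take $t=p$, and let $U$ consist of the Teichmüller lifts $[e]$ of the elements of a transcendence basis of $k$. Every permutation of the basis extends to an automorphism of $k$, which induces an automorphism of $K$ permuting $U$ accordingly. By Proposition 2, $K$ is not weakly semi-equational.

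Theorem 1 does not apply here, because $K$ does not eliminate field quantifiers in the Denef–Pas language. Indeed, the calculation (3) shows that $[e]$ and $(1+p)[e]$ satisfy the same formulas without field quantifiers. The first is a $p$-th power. The second is not, since $y^p\equiv1\pmod p$ implies $y^p\equiv1\pmod{p^2}$.

## Appendix: the constant $\operatorname{ac}(p)$

This appendix is needed only if, in mixed characteristic, the hypothesis of Theorem 1 is read in the pure field $k$, with $c=\operatorname{ac}(p)$ not named. The one additional case is that $k$ has a non-constant totally indiscernible sequence, but has none over $c$. We show that $K$ then has the independence property, which already rules out weak semi-equationality.

By Ramsey's theorem and compactness, take such a sequence $(e_i)_{i\in\mathbb Q}$ that is also order-indiscernible over $c$. It is not totally indiscernible over $c$, so some adjacent transposition changes the type over $c$ of an increasing tuple. Hence there are a ring formula $\rho$ and a tuple $d$ in $k$ such that, for distinct $i,j\in(0,1)$,
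$$\rho(e_i,e_j;d)\iff i<j.$$
Choose disjoint pairs $(i_n,j_n)$ of distinct indices in $(0,1)$, with $i_n<j_n$ exactly when $n$ is even. The sequence $(e_{i_n},e_{j_n})_{n\in\mathbb N}$ is indiscernible in the pure field $k$, and $\rho(x,x';d)$ alternates on it. So $\rho$ has the independence property.

NIP formulas are closed under Boolean combinations. It remains to see that a formula $\varphi$ with the independence property is not a weak semi-equation, and we repeat the argument of [CM, Proposition 2.10(1)]. Take an indiscernible sequence $(a_n)_{n\in\mathbb N}$ and $b$ such that $\varphi(a_n;b)$ holds exactly for even $n$. For any finite set $\Delta$ of formulas, Ramsey's theorem gives an infinite subsequence of the even terms that is $\Delta$-indiscernible over $b$. Put back one odd term, arbitrarily far along. Compactness then yields a sequence violating the definition of a weak semi-equation. ∎
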